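\documentclass[twoside,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\uh{\upharpoonright}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\QI}{\Pi^1_1}
\newcommand{\DI}{\Delta^1_1}
\newcommand{\SI}{\Sigma^1_1}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\RA}{\mathsf{R}}
\newcommand{\KR}{\mathsf{KR}}
\newcommand{\cc}{{}^{\smallfrown}}

\begin{document}
\title{Lowness for $\QI$-Kurtz randomness and $\SI$-genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that only the hyperarithmetic reals are low for $\QI$-Kurtz
randomness. When the tests are required to be given by $\QI$ trees, we
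characterize lowness by a traceability property, and show that it coincides
with lowness for $\SI$-genericity and holds of $2^{\aleph_0}$ many reals.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A real is Kurtz random if it lies in no null $\Pi^0_1$ class. By work of
Stephan and Yu \cite{SY} and of Greenberg and Miller \cite{GMi}, the oracles
that are low for Kurtz randomness are those that are low for weak
$1$-genericity, and they can be described in terms of domination and
traceability. Kjos-Hanssen, Nies, Stephan and Yu \cite{KNSY} took up the
higher analogs, in which the tests are closed null $\DI$ sets or closed null
$\QI$ sets. Their main theorem says that a real is low for $\DI$-Kurtz
randomness if and only if it is $\DI$-dominated and $\DI$-semi-traceable. They
showed that these two conditions are also necessary for lowness for
$\QI$-Kurtz randomness, and left open whether any nonhyperarithmetic real is
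low in that sense.

We determine lowness at the $\QI$ level. First, a real is low for $\QI$-Kurtz
randomness only if it is hyperarithmetic (Theorem \ref{thm:main}). In fact,
for each nonhyperarithmetic $x$, some $\QI$-random real is a
$\QI(x)$-singleton. This comes from a join theorem: if
$z\geq_h x\oplus\KO$, then every $\SI$ set of positive measure contains a
$\QI$-random $y$ with $x\oplus y\equiv_h\KO^y\equiv_h z$
(Theorem \ref{thm:join}). The closest earlier result is due to Greenberg and
Monin \cite{GMo}. They proved that lowness for $\QI$-randomness is trivial,
and that each nonhyperarithmetic real joins some $\QI$-random real above
$\KO$. We follow their plan, which rests on work of Hjorth and Nies \cite{HN}
and Monin \cite{Mo}. What we add is control of the hyperdegree of the join,
and this is what produces a \emph{closed} test.

It is natural to expect the join theorem to hold for every uncountable $\SI$
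set. For the whole space it follows from the Posner--Robinson theorem for the
hyperjump, due to Slaman and to Jananthan and Simpson \cite{JS}. Moreover,
Chong and Yu \cite{CY} showed that any two uncountable $\SI$ sets have members
whose join has a prescribed hyperdegree above $\KO$. We show that it
nevertheless fails for a comeager $\SI$ set. We construct $2^{\aleph_0}$ many
reals that are low for $\SI$-genericity (Theorem \ref{thm:exist}), and no
$\SI$-generic joins such a real above $\KO$. Whether a nonhyperarithmetic real
can be low for $\SI$-genericity was left open in \cite{GMo}.

These reals also occur in the $\QI$ counterpart of the characterization in
\cite{KNSY}. One may take as tests only the null sets of paths through $\QI$
trees. We prove that lowness for the resulting randomness notion, lowness for
these tests and lowness for $\SI$-genericity are all equivalent to a
traceability property of functions with finite-change approximations
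(Theorem \ref{thm:tree}). The same property, stated for hyperarithmetic
functions, is the conjunction of $\DI$-domination and
$\DI$-semi-traceability. Altogether we obtain
\begin{align*}
\DI=\Low(\QI\text{-Kurtz})&\subsetneq\Low(\QI\text{-tree-Kurtz})\\
&=\Low(\SI\text{-generic})\subsetneq\Low(\DI\text{-Kurtz}).
\end{align*}

\section{Preliminaries}

\noindent
Our references for higher recursion theory are \cite{Sacks} and
\cite[Ch.~9]{Nies}. We write $\lambda$ for $\CK$ and $\mu$ for the uniform
measure on $2^\omega$. Relativization is full relativization, as in
\cite{KNSY}: $\QI$ becomes $\QI(x)$ and $\lambda$ becomes $\omega_1^x$. For
classes $\mathcal C$ and $\mathcal D$, where $\mathcal D$ is relativizable, let
$\Low(\mathcal C,\mathcal D)=\{x\mid\mathcal C\subseteq\mathcal D^x\}$. The
members of $\Low(\mathcal D)=\Low(\mathcal D,\mathcal D)$ are \emph{low for}
$\mathcal D$.

A real is \emph{$\Gamma$-random} if it avoids all null sets in $\Gamma$, and
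\emph{$\Gamma$-Kurtz random} if it avoids all closed null sets in $\Gamma$.
We denote these classes by $\RA(\Gamma)$ and $\KR(\Gamma)$. A real is
\emph{$\SI$-generic} if, for each $\SI$ set $D$ of strings, it has an initial
segment that is in $D$ or has no extension in $D$.

We use freely $\SI$-boundedness and the uniformization of $\QI$ relations by
partial $\QI$ functions with values in $\omega$. A $\QI$ set $W\subseteq\omega$
is enumerated in $\lambda$ stages, and $W_s$ is the part enumerated before
stage $s$. If $\omega_1^x=\lambda$ and $x$ belongs to a $\QI$ set, then $x$
belongs to a $\DI$ subset of it. For $\QI$ sets $A$ and rationals $q$, the
relation $\mu(A)>q$ is $\QI$, uniformly in indices and real parameters.
A $\DI$ set can be uniformly approximated in measure by open $\DI$ supersets
and closed $\DI$ subsets.

We need the following known results and their relativizations.

\begin{theorem}[Gandy, Spector, Sacks; see \cite{Sacks}]\label{thm:basic}
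\leavevmode
\begin{enumerate}
\item A nonempty $\SI$ set has a member $y\leq_T\KO$ with
$\omega_1^y=\lambda$.
\item $\omega_1^y>\lambda$ if and only if $y\geq_h\KO$. Such reals form a null
$\QI$ set. If $\omega_1^y=\lambda$, then $\KO^y\equiv_h y\oplus\KO$.
\item If $B$ is $\DI$, then each hyperarithmetic perfect tree has a
hyperarithmetic perfect subtree $Q$ with $[Q]\subseteq B$ or
$[Q]\cap B=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Jananthan and Simpson {\cite[Theorem 2.1]{JS}}]\label{thm:JS}
If $z\geq_T\KO$, then each uncountable $\SI$ set has a member $y$ with
$y\oplus\KO\equiv_T z$.
\end{theorem}

\begin{theorem}[see \cite{CNY}]\label{thm:CNY}
A real $y$ is $\QI$-random if and only if it is $\DI$-random and
$\omega_1^y=\lambda$. Both $\RA(\DI)$ and $\RA(\QI)$ are conull $\SI$ sets.
\end{theorem}

\begin{theorem}[Greenberg and Monin \cite{GMo}]\label{thm:GM}
A real $y$ is $\SI$-generic if and only if it avoids all meager $\DI$ sets and
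$\omega_1^y=\lambda$. These reals form a comeager $\SI$ set.
\end{theorem}

\begin{theorem}[Kjos-Hanssen, Nies, Stephan and Yu \cite{KNSY}]\label{thm:KNSY}
The set $\KR(\DI)$ is $\SI$, and its members $y$ with $\omega_1^y=\lambda$ are
$\QI$-Kurtz random. A real $x$ is low for $\DI$-Kurtz randomness if and only if
it is $\DI$-dominated and $\DI$-semi-traceable.
\end{theorem}

\noindent
Here $x$ is \emph{$\DI$-dominated} if each function $f\leq_h x$ is majorized by
a $\DI$ function, and \emph{$\DI$-semi-traceable} if each $f\leq_h x$ agrees
infinitely often with a $\DI$ function.

A \emph{$\QI$-ML-test} is a sequence of open sets $V_m$, generated by uniformly
$\QI$ sets of strings, with $\mu(V_m)\leq2^{-m}$. Let $K$ be the $\QI$ version
of prefix-free complexity. Thus the relation $K(\rho)\leq j$ is $\QI$, and
$\sum_n2^{-K(n)}\leq1$.

\begin{theorem}[Hjorth and Nies \cite{HN}]\label{thm:HN}
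\leavevmode
\begin{enumerate}
\item There is a $\QI$-ML-test $(U_k)$ such that each $U_k$ includes a
component of every $\QI$-ML-test.
\item If $W\subseteq2^{<\omega}\times\omega$ is $\QI$ and
$\sum_{(\rho,j)\in W}2^{-j}<\infty$, then $K(\rho)\leq j+O(1)$ for
$(\rho,j)\in W$.
\item If $K(x\uh n)\leq K(n)+O(1)$ and $\omega_1^x=\lambda$, then $x$ is
hyperarithmetic.
\end{enumerate}
\end{theorem}

\noindent
The next estimate is used in Sections \ref{sec:join} and \ref{sec:low}.

\begin{lemma}\label{lem:bessel}
Let $E_0,E_1,\ldots$ be independent events for a probability measure $\nu$,
with $0<\nu(E_i)<1$. For every event $A$,
$$\sum_i\nu(E_i)\bigl(\nu(A\mid E_i)-\nu(A)\bigr)^2\leq1.$$
\end{lemma}

\begin{proof}
With $p_i=\nu(E_i)$, the functions $(1_{E_i}-p_i)/\sqrt{p_i(1-p_i)}$ are
orthonormal. The inner product of $1_A$ with the $i$-th of them has square
$\frac{p_i}{1-p_i}(\nu(A\mid E_i)-\nu(A))^2$. Apply Bessel's inequality.
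\end{proof}

\section{Joins with $\QI$-random reals}\label{sec:join}

\noindent
Let $<^y_e$ be the $e$-th binary relation on $\omega$ that is r.e.\ in $y$. For
$\alpha<\lambda$, let $Z_{e,n,\alpha}$ be the set of $y$ such that $<^y_e$ is a
linear ordering of $\omega$ in which the predecessors of $n$ have order type
$\alpha$. This set is $\DI$, uniformly in $e$, $n$ and a notation for $\alpha$.

The first lemma is essentially due to Monin \cite{Mo}. We give the proof
because we need the bound on the indices.

\begin{lemma}\label{lem:closed}
There are closed $\SI$ sets $F_{e,i}$, with indices given by a function
hyperarithmetic in $\KO$, such that each $\bigcup_iF_{e,i}$ is conull and every
member of $\bigcap_e\bigcup_iF_{e,i}$ is $\QI$-random.
\end{lemma}

\begin{proof}
Fix $e$, and let $Z_n=\bigcup_{\alpha<\lambda}Z_{e,n,\alpha}$. Given $n$ and
$k$, choose uniformly for each $a\in\KO$ an open $\DI$ superset of
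$Z_{e,n,|a|}$ that exceeds it in measure by less than $2^{-a-k-1}$. The union
$V_{n,k}$ of these sets is open and $\QI$, includes $Z_n$, and satisfies
$\mu(V_{n,k}\setminus Z_n)\leq2^{-k}$.

Let $(F_{2e,i})_i$ list the complements of all the $V_{n,k}$ and, for each
$a\in\KO$, a sequence of closed $\DI$ subsets of
$\bigcap_n\bigcup_{\alpha<|a|}Z_{e,n,\alpha}$ that exhausts it in measure. If
$<^y_e$ is a wellordering of type $\lambda$, then $y$ is in none of these sets.
Every other $y$ lies outside some $Z_n$ or inside some
$\bigcap_n\bigcup_{\alpha<|a|}Z_{e,n,\alpha}$. So $\bigcup_iF_{2e,i}$ is conull
by Theorem \ref{thm:basic}(2).

Using $\KO$, list the null $\DI$ sets. Let $(F_{2e+1,i})_i$ be closed $\DI$
sets that are disjoint from the $e$-th of them and have conull union. A member
$y$ of $\bigcap_e\bigcup_iF_{e,i}$ is $\DI$-random and has
$\omega_1^y=\lambda$, so Theorem \ref{thm:CNY} applies.
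\end{proof}

\noindent
Let $(U^x_k)$ be the test of Theorem \ref{thm:HN}(1) relative to $x$. The use
of $K$-triviality in the next lemma follows \cite{HN} and \cite{GMo}.

\begin{lemma}\label{lem:meet}
Suppose that $x$ is not hyperarithmetic and $\omega_1^x=\lambda$. If $P$ is
$\SI$, $H$ is $\DI(x)$ and $\mu(P\cap H)>0$, then $\mu(P\cap H\cap U^x_k)>0$
for every $k$.
\end{lemma}

\begin{proof}
By the Lebesgue density theorem there is $\sigma$ such that
$\nu(P\cap H)>7/8$, where $\nu=\mu(\,\cdot\mid[\sigma])$. For
$\rho\in2^{<\omega}$, $j\geq1$ and $i\in\omega$, choose recursively pairwise
disjoint sets $I(\rho,j,i)\subseteq[|\sigma|,\infty)$ of size $j$. Let
$E(\rho,j,i)$ be the set of reals that vanish on $I(\rho,j,i)$. These events
are independent for $\nu$, and have measure $2^{-j}$ for both $\mu$ and $\nu$.

By Lemma \ref{lem:bessel}, for all $\rho$ and $j$ there is $i$ with
$\nu(H\mid E(\rho,j,i))>3/4$. Let $E(\rho,j)$ be the event given by the least
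such $i$. This choice is $\DI(x)$, so the sets
$$V_m=\bigcup\{E(x\uh n,j)\mid n\in\omega,\ j>K(n)+m\}$$
form a $\QI(x)$-ML-test. Fix $m$ with $V_m\subseteq U^x_k$.

Suppose that $\mu(P\cap H\cap U^x_k)=0$. Then for each $n$ and $j=K(n)+m+1$ we
have $\nu(P\mid E(x\uh n,j))<1/4$. Hence $(x\uh n,j)$ belongs to
$$W=\{(\rho,j)\mid\exists i\ \nu(P\mid E(\rho,j,i))<1/4\}.$$
The set $W$ is $\QI$ without any oracle, and
$\sum_{(\rho,j)\in W}2^{-j}\leq(8/5)^2$ by Lemma \ref{lem:bessel}. By
Theorem \ref{thm:HN}, $K(x\uh n)\leq K(n)+O(1)$ and $x$ is hyperarithmetic, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:cup}
If $x$ is not hyperarithmetic, then there is a $\QI$-random $y$ with
$x\oplus y\equiv_h x\oplus\KO$.
\end{lemma}

\begin{proof}
If $x\geq_h\KO$, apply Theorem \ref{thm:basic}(1) to $\RA(\QI)$. So assume that
$\omega_1^x=\lambda$. Let $U^x_{k,\alpha}$ be the open $\DI(x)$ set generated
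by the strings enumerated into $U^x_k$ before stage $\alpha$. Using $\KO^x$,
list notations for all the ordinals $\alpha_0,\alpha_1,\ldots$ below $\lambda$.
We define decreasing closed $\SI$ sets $P_e$ and closed $\DI(x)$ sets $H_e$
with $\mu(P_e\cap H_e)>0$.

\medskip\noindent
Stage $0$. Let $P_0=H_0=2^\omega$.

\medskip\noindent
Stage $e+1$. Take the least $i$ with $\mu(P_e\cap F_{e,i}\cap H_e)>0$. By
Lemma \ref{lem:meet} there is a least string $\tau_e$ such that
$[\tau_e]\subseteq U^x_e$ and
$$P_{e+1}=P_e\cap F_{e,i}\cap[\tau_e]$$
meets $H_e$ in positive measure. Take the least $k$ with
$2^{-k}<\mu(P_{e+1}\cap H_e)$, and let $H_{e+1}=H_e\setminus U^x_{k,\alpha_e}$.

\medskip\noindent
By compactness there is $y\in\bigcap_e(P_e\cap H_e)$. It is $\QI$-random by
Lemma \ref{lem:closed}. Since $|\tau_e|\geq e$, we have $y=\bigcup_e\tau_e$.
The questions about measure and inclusion that were asked are uniformly
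arithmetical in $\KO^x$. Therefore $y\leq_h\KO^x\equiv_h x\oplus\KO$.

The function $k\mapsto\min\{\alpha\mid y\in U^x_{k,\alpha}\}$ is total and
$\Sigma_1$ over $L_\lambda[x\oplus y]$. By the choice of the sets $H_e$ it is
cofinal in $\lambda$. So $\omega_1^{x\oplus y}>\lambda$, that is,
$x\oplus y\geq_h\KO$.
\end{proof}

\begin{theorem}\label{thm:join}
Let $x$ be nonhyperarithmetic and $z\geq_h x\oplus\KO$. Every $\SI$ set $A$ of
positive measure contains a $\QI$-random real $y$ such that
$$x\oplus y\equiv_h\KO^y\equiv_h z.$$
\end{theorem}

\begin{proof}
The closure of $A$ under finite changes is a conull $\SI$ set, so it contains
all $\QI$-random reals. We may therefore ignore $A$.

Let $y_0$ be given by Lemma \ref{lem:cup}. The set
$\{v\mid y_0\oplus v\in\RA(\QI)\}$ is $\SI(y_0)$. It is conull, because the
reals at which the section of $\RA(\QI)$ is not conull form a $\QI$ set, which
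is null by Fubini's theorem. Also $\KO^{y_0}\equiv_h y_0\oplus\KO\leq_h z$.
Theorem \ref{thm:JS}, relativized to $y_0$ and applied to $z\oplus\KO^{y_0}$,
gives $y_1$ such that $y=y_0\oplus y_1$ is $\QI$-random and
$y_1\oplus\KO^{y_0}\equiv_h z$. Then $\KO^y\equiv_h y\oplus\KO\equiv_h z$.
Finally $z\geq_h x\oplus y\geq_h y\oplus\KO$, since $x\oplus y_0\geq_h\KO$.
\end{proof}

\begin{corollary}\label{cor:singleton}
If $x$ is not hyperarithmetic, then every $\SI$ set of positive measure
contains a $\QI$-random real $y$ such that $\{y\}$ is $\QI(x)$.
\end{corollary}

\begin{proof}
Take $y$ from Theorem \ref{thm:join} with $z=\KO^x$. As $y\leq_h\KO^x$, there
is a $\QI$ formula $\varphi$ such that $\varphi(v,\KO^x)$ holds exactly when
$v=y$. As $\KO^x\leq_h x\oplus y$,
$$v=y\iff\exists w\leq_h x\oplus v\ (w=\KO^x\wedge\varphi(v,w)).$$
Now $\{\KO^x\}$ is $\QI(x)$, and $\QI(x)$ is closed under the quantifier
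$\exists w\leq_h x\oplus v$.
\end{proof}

\section{Finite-change traceability and genericity}

\noindent
Finite-change approximations were studied by Bienvenu, Greenberg and Monin
\cite{BGM}. We use them in the following form.

\begin{definition}
An \emph{approximation} is a sequence $(f_s)_{s\leq\lambda}$ in $\omega^\omega$
such that $s\mapsto f_s$ is continuous for the order topology on $\lambda+1$,
and its restriction to $\lambda$ is $\Sigma_1$ over $L_\lambda$. We call
$f_\lambda$ a \emph{finite-change function}. The class of these functions is
$\FC$. The class $\FC^x$ is defined likewise from $\omega_1^x$ and
$L_{\omega_1^x}[x]$.
\end{definition}

\noindent
Continuity says that each value changes finitely often, and only at successor
stages. We code strings, finite sets and clopen sets by numbers. An
approximation defined only from some stage $s_0<\lambda$ on is regarded as
constant up to $s_0$. The class $\FC$ contains the $\DI$ functions, the
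characteristic functions of $\QI$ sets, and the partial $\QI$ functions, with a
default value where they are undefined. Its members are recursive in $\KO$
\cite{BGM}. By considering separately the cases $\omega_1^x=\lambda$ and
$x\geq_h\KO$, one sees that $\FC\subseteq\FC^x$ for all $x$.

\begin{lemma}\label{lem:fc}
Let $(f_s)_{s\leq\lambda}$ be an approximation.
\begin{enumerate}
\item If $\omega_1^x=\lambda$, $S\leq_h x$ is a tree on $\omega$ and
$f_\lambda\in[S]$, then $f_t\in[S]$ for some $t<\lambda$.
\item If $\Phi$ is a Turing functional and $\Phi^{f_s}$ is total for all
$s<\lambda$, then $\Phi^{f_\lambda}$ is total and
$(\Phi^{f_s})_{s\leq\lambda}$ is an approximation.
\item If each $f_s$ is the characteristic function of a binary tree $T_s$, then
$T=\bigcup_sT_s$ is a $\QI$ tree and $[T]=\bigcup_{s\leq\lambda}[T_s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $s_0=0$, and let $s_{n+1}$ be the least $s>s_n$ with $f_s\uh n\in S$.
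By continuity at $\lambda$, each $s_n$ is below $\lambda$. Since $L_\lambda[x]$
is admissible, $t=\sup_ns_n<\lambda$. By continuity at $t$, $f_t\in[S]$.

(2). The oracles on which $\Phi$ diverges at a given input are the paths of a
recursive tree. So $\Phi^{f_\lambda}$ is total by (1). Continuity follows from
the use principle.

(3). By continuity $T=\bigcup_{s<\lambda}T_s$, so $T$ is $\Sigma_1$ over
$L_\lambda$ and hence $\QI$. If $y\in[T]$, then the sets
$\{s\mid y\uh n\in T_s\}$ are nonempty, closed and decreasing. They have a
common point, because $\lambda+1$ is compact.
\end{proof}

\noindent
In particular, $\FC$ is closed under joins and under functionals that are total
on all oracles. We use this without further mention.

\begin{definition}
A real $x$ is \emph{$\FC$-interval-traceable} if for every $f\in\FC^x$ there
are $g,h\in\FC$ such that
\begin{equation}\label{eq:trace}
\forall n\ \exists m\in[n,g(n)]\ \ f(m)=h(m).
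\end{equation}
\end{definition}

\noindent
If $f$ is nondecreasing, then \eqref{eq:trace} gives
$f(n)\leq\max_{m\leq g(n)}h(m)$. So for such $x$, every function in $\FC^x$ is
majorized by one in $\FC$. With $\DI(x)$ and $\DI$ in place of $\FC^x$ and
$\FC$, the definition says precisely that $x$ is $\DI$-dominated and
$\DI$-semi-traceable: to obtain $g$ from these two properties, majorize the
next point of agreement of $f$ and $h$.

The following block coding is standard.

\begin{lemma}\label{lem:block}
Let $b\geq1$ be a recursive function, and let $S$ range over sequences of
finite sets with $|S_m|\leq b(m)$.
\begin{enumerate}
\item If for each $f\in\FC^x$ there are $g,S\in\FC$ such that
$\forall n\,\exists m\in[n,g(n)]\ f(m)\in S_m$, then $x$ is
$\FC$-interval-traceable.
\item If for each $f\leq_h x$ there is a hyperarithmetic $S$ with $f(m)\in S_m$
infinitely often, then $x$ is $\DI$-semi-traceable.
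\end{enumerate}
\end{lemma}

\begin{proof}
Split $\omega$ into consecutive intervals $J_m$ of size $b(m)$, and apply the
hypothesis to $m\mapsto f\uh J_m$. At the $i$-th point of $J_m$, let $h$ copy
the $i$-th member of $S_m$ if that member exists and codes a function on $J_m$,
and let $h$ be $0$ otherwise. If $f\uh J_m\in S_m$, then $h$ agrees with $f$
somewhere in $J_m$. Since $\min J_m\geq m$, both claims follow, with
$n\mapsto\max J_{g(n)}$ as the bound in (1).
\end{proof}

\noindent
For $u:\omega\to2^{<\omega}$, say that $y$ \emph{matches $u$ at $n$} if
$(y\uh n)\cc u(n)\prec y$. The set $N_u$ of reals that match $u$ nowhere is
closed and nowhere dense. The next description of genericity is essentially
that of \cite{GMo}.

\begin{lemma}\label{lem:gen}
A set is included in some $N_u$ with $u\in\FC$ if and only if it is included in
a nowhere dense set $[T]$ with $T$ a $\QI$ tree. A real is $\SI$-generic if and
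only if it avoids all such sets.
\end{lemma}

\begin{proof}
Given an approximation $(u_s)$, let $T_s$ be the tree of strings that contain
no complete match with $u_s$. By Lemma \ref{lem:fc}(3),
$\bigcup_{s\leq\lambda}N_{u_s}=[T]$ for a $\QI$ tree $T$. This set is closed
and meager, hence nowhere dense. Conversely, given $T$, let $u_s(n)$ be the
least $v$ such that $\rho\cc v\notin T_s$ for all $\rho\in2^n$. It exists
because $T_s\subseteq T$ and $[T]$ is nowhere dense. By Lemma \ref{lem:fc}(2),
$u_\lambda\in\FC$, and clearly $[T]\subseteq N_{u_\lambda}$.

A $\SI$-generic real avoids such a set $[T]$, since the complement of $T$ is a
dense $\SI$ set of strings. Now suppose that $y$ avoids all these sets, and let
$D$ be $\SI$. The tree $T$ of strings with no initial segment in $D$ is $\QI$,
and so is $W=\{\rho\mid[\rho]\subseteq[T]\}$. A partial $\QI$ function selects
an extension in $W$ for each string that has one. Applying it successively for
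all $\rho\in2^n$, we get $u\in\FC$ such that each $\rho\cc u(|\rho|)$ is in $W$
or has no extension in $W$. Since $y\notin N_u$, some $\tau\prec y$ has one of
these two properties. In the first case $\tau$ has no extension in $D$. In the
second case $[T]\cap[\tau]$ is nowhere dense, so $y\notin[T]$ and $y$ has an
initial segment in $D$.
\end{proof}

\begin{proposition}\label{prop:gen}
A real $x$ is low for $\SI$-genericity if and only if it is
$\FC$-interval-traceable.
\end{proposition}

\begin{proof}
Suppose that $x$ is $\FC$-interval-traceable and $u\in\FC^x$. Choose $d\in\FC$
with $d(n)>|u(n)|$ for all $n$. Let $n_0=0$ and $n_{k+1}=n_k+d(n_k)$. Let
$f(k)$ be $u(n_k)$, padded with zeros to length $d(n_k)$. Then $f\in\FC^x$.
Take $g,h$ as in \eqref{eq:trace}. We may assume that each $h(k)$ is a string
of length $d(n_k)$. Let $w(n)$ be the part of the real
$h(0)\cc h(1)\cc\cdots$ on the interval $[n,n_{g(n)+1})$. Then $w\in\FC$.
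A real that matches $w$ at $n$ also matches $u$ at $n_k$, for any
$k\in[n,g(n)]$ with $f(k)=h(k)$. Hence $N_u\subseteq N_w$. By
Lemma \ref{lem:gen} and its relativization, $x$ is low for $\SI$-genericity.

Conversely, suppose that $x$ is low for $\SI$-genericity and $f\in\FC^x$. For
$p\in\omega^{\leq\omega}$ write $\bar p=0^{p(0)}10^{p(1)}1\cdots$, and let
$$X=\{p\in\omega^\omega\mid\forall m\ p(m)\neq f(m)\}.$$
For each stage $s$, the reals with no initial segment of the form
$\overline{q\cc f_s(|q|)}$ form a closed nowhere dense set. So by
Lemma \ref{lem:fc}(3) relative to $x$, no $\bar p$ with $p\in X$ is
$\SI(x)$-generic. Thus each such $\bar p$ lies in some $N_w$ with $w\in\FC$.
By the Baire category theorem in $X$, there are $w\in\FC$ and a string $q$,
extendible in $X$, such that $\bar p\in N_w$ for all $p\in X$ extending $q$.

For $r\in\{0,1\}^{<\omega}$, define $p_r\in\omega^{<\omega}$ by
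$\overline{p_r}=\rho\cc w(|\rho|)\cc1$, where $\rho=\overline{q\cc r}$. No
$p_r$ is extendible in $X$. For each $n$ there is $r\in\{0,1\}^n$ such that
$q\cc r$ agrees with $f$ nowhere. For this $r$ we must have $p_r(m)=f(m)$ for
some $m\geq n$. Put
$$S_m=\{p_r(m)\mid|r|\leq m<|p_r|\},\qquad g(n)=\max_{|r|=n}|p_r|.$$
Then $S,g\in\FC$ and $|S_m|\leq2^{m+1}$, so Lemma \ref{lem:block}(1) applies.
\end{proof}

\begin{proposition}\label{prop:strict}
Every $\FC$-interval-traceable real $x$ satisfies $\omega_1^x=\lambda$ and is
$\DI$-dominated and $\DI$-semi-traceable. Some $\DI$-dominated and
$\DI$-semi-traceable real is not $\FC$-interval-traceable.
\end{proposition}

\begin{proof}
If $x\geq_h\KO$, then some $f\leq_h x$ is majorized by no member of $\FC$. So
$\omega_1^x=\lambda$. For fixed $f\leq_h x$, the pairs $(g,h)$ that satisfy
\eqref{eq:trace} are the paths of a tree recursive in $f$. By
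Lemma \ref{lem:fc}(1), one such pair is hyperarithmetic.

Now let $x$ be sufficiently generic for forcing with hyperarithmetic perfect
trees. Then $x$ is nonhyperarithmetic and $\DI$-traceable \cite{CNY}, hence
$\DI$-dominated and $\DI$-semi-traceable \cite[Section 4]{KNSY}. Let $f(n)$ be
the first place where $x$ differs from the real with $\DI$ index $n$, and let
$f(n)=0$ if $n$ is not such an index. Then $f\in\FC^x$. Given $d\in\FC$ and a
condition, let $n$ be an index for the leftmost path of the condition.
Following that path for $d(n)+1$ bits forces $f(n)>d(n)$. Since $\FC$ is
countable, no member of it majorizes $f$.
\end{proof}

\noindent
So ordinary Sacks forcing does not produce $\FC$-interval-traceable reals. We
proceed in two steps instead. We first fix a single fusion of hyperarithmetic
perfect trees, which at level $n$ moves into the $n$-th $\QI$ set whenever it
can. We then choose a branch of this fusion by forcing with perfect trees that
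have finite-change approximations.

Let $(A_n)$ be a standard enumeration of the $\QI$ subsets of $2^\omega$. Each
set occurs in it infinitely often. We identify hyperarithmetic perfect trees
with $\DI$ indices for them. For such a tree $R$ and $i\leq1$, let $R*i$ be the
subtree of strings comparable with $\mathrm{stem}(R)\cc i$. Its index is found
recursively from that of $R$. The relation ``$Q$ is a hyperarithmetic perfect
subtree of $R$ and $[Q]\subseteq A_n$'' is $\QI$. Uniformize it by a partial
$\QI$ function $Q=\psi(R,n)$.

For $s\leq\lambda$ and $\sigma\in2^{<\omega}$ we define trees
$Q^s_\sigma\subseteq R^s_\sigma$ and a bit $\chi_s(\sigma)$, starting from
$R^s_\emptyset=2^{<\omega}$.
\begin{itemize}
\item If $\psi_s(R^s_\sigma,|\sigma|)$ is defined, then $Q^s_\sigma$ is its
value and $\chi_s(\sigma)=1$.
\item Otherwise $Q^s_\sigma=R^s_\sigma$ and $\chi_s(\sigma)=0$.
\item In both cases $R^s_{\sigma\cc i}=Q^s_\sigma*i$.
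\end{itemize}
The indices and bits are uniformly recursive in $\psi_s$, viewed as a total
function with a default value, so they form an approximation. For
$c\in2^\omega$, let $\theta_s(c)$ be the unique member of
$\bigcap_n[Q^s_{c\uh n}]$. The map $\theta_s$ is a continuous injection. When
$s<\lambda$, the function $\sigma\mapsto\mathrm{stem}(Q^s_\sigma)$ is
hyperarithmetic. In that case $\theta_s$ maps the paths of any hyperarithmetic
perfect tree onto the paths of another such tree. We omit the stage from $Q$,
$R$, $\chi$ and $\theta$ when it is $\lambda$.

\begin{lemma}\label{lem:truth}
\leavevmode
\begin{enumerate}
\item If $s\leq\lambda$ and $\chi_s(c\uh n)=1$, then
$\theta_s(c)\in[Q^s_{c\uh n}]\subseteq A_n$.
\item If $\chi(\sigma)=0$, then no hyperarithmetic perfect
$Q\subseteq Q_\sigma$ has $[Q]\subseteq A_{|\sigma|}$.
\item If $\theta(c)$ lies in a $\DI$ set $B\subseteq A_n$, then
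$\chi(c\uh n)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) hold by construction. For (3), suppose that $\chi(c\uh n)=0$,
and choose $m>n$ with $A_m=2^\omega\setminus B$. Since
$R_{c\uh m}\subseteq Q_{c\uh n}$, part (2) and Theorem \ref{thm:basic}(3) show
that $R_{c\uh m}$ has a hyperarithmetic perfect subtree with all its paths in
$A_m$. So $\chi(c\uh m)=1$, and $\theta(c)\notin B$ by (1).
\end{proof}

\noindent
Let $(T^x_e)$ be a standard enumeration of the $\QI(x)$ binary trees, uniform
in $x$. Fix recursive functions $j$ and $k$ with
$$A_{j(e,\tau)}=\{x\mid\tau\in T^x_e\},\qquad
A_{k(e)}=\{x\mid\exists\tau\,\forall\tau'\succeq\tau\ \ \tau'\in T^x_e\}.$$
Thus $x\notin A_{k(e)}$ exactly when $[T^x_e]$ is nowhere dense.

A \emph{condition} is an approximation $P=(P_s)_{s\leq\lambda}$ in which every
$P_s$ is a perfect binary tree. We say that $P'$ \emph{extends} $P$ if
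$P'_\lambda\subseteq P_\lambda$. If $\sigma\in P_\lambda$, then $\sigma\in P_s$
for all large $s$. So we obtain an extension of $P$ by restricting these trees
to the strings comparable with $\sigma$.

\begin{lemma}\label{lem:fusion}
For every $e$, each condition $P$ has an extension $P'$ that satisfies one of
the following.
\begin{itemize}
\item[(a)] $\chi(c\uh k(e))=1$ for all $c\in[P'_\lambda]$.
\item[(b)] There is $u\in\FC$ such that, for all $c\in[P'_\lambda]$ and all
strings $\rho$, some $\tau\preceq\rho\cc u(|\rho|)$ has
$\chi(c\uh j(e,\tau))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Pick $\sigma_0\in P_\lambda$ of length $k(e)$. Fix $s_0<\lambda$ such that
$\sigma_0\in P_s$ and $Q^s_{\sigma_0}=Q_{\sigma_0}$ for all $s\geq s_0$. We
consider only these stages, and restrict each $P_s$ to the strings comparable
with $\sigma_0$. If $\chi(\sigma_0)=1$, then (a) holds. So assume that
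$\chi(\sigma_0)=0$.

Say that $\sigma$ \emph{rejects $\tau$ at stage $s$} if
$|\sigma|\geq j(e,\tau)$ and $\chi_s(\sigma\uh j(e,\tau))=0$. We claim that for
$s_0\leq s<\lambda$, $\sigma\in P_s$ and any $\tau$, some extension of $\sigma$
in $P_s$ rejects some extension of $\tau$ at stage $s$. Otherwise, by
Lemma \ref{lem:truth}(1), for every $c\in[P_s]\cap[\sigma]$ the tree
$T_e^{\theta_s(c)}$ contains all extensions of $\tau$. Hence
$$\theta_s([P_s]\cap[\sigma])\subseteq[Q^s_{\sigma_0}]\cap A_{k(e)}
=[Q_{\sigma_0}]\cap A_{k(e)}.$$
Since $s<\lambda$, the left side is the set of paths of a hyperarithmetic
perfect tree. This contradicts Lemma \ref{lem:truth}(2), and proves the claim.

Run the following procedure with oracle $P_s\oplus\chi_s$. Step $n$ begins with
a list of $2^n$ pairwise incomparable nodes of $P_s$ and with $v=\emptyset$. At
step $0$ the only node is $\sigma_0$. Go through all pairs $(i,\rho)$ with
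$i<2^n$ and $|\rho|=n$. For each pair, search for an extension $\sigma'\in P_s$
of the current $i$-th node and an extension $v'$ of the current $v$ such that
$\sigma'$ rejects $\rho\cc v'$ at stage $s$. Replace the $i$-th node by
$\sigma'$ and $v$ by $v'$. After the last pair, put $u_s(n)=v$, and replace
each node by the first pair of incomparable extensions of it found in $P_s$.

Let $P'_s$ be the set of initial segments of the nodes that occur. The nodes at
step $n$ have length at least $n$, so the procedure also decides membership in
$P'_s$. By the claim, all searches terminate when $s_0\leq s<\lambda$. By
Lemma \ref{lem:fc}(2), they terminate for $s=\lambda$ as well, and $(P'_s)$ and
$(u_s)$ are approximations. Each $P'_s$ is a perfect subtree of $P_s$.
Rejection of a string is preserved when the node is extended, so $P'$ and
$u=u_\lambda$ satisfy (b).
\end{proof}

\begin{theorem}\label{thm:exist}
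There are $2^{\aleph_0}$ many reals that are low for $\SI$-genericity, or
equivalently, $\FC$-interval-traceable.
\end{theorem}

\begin{proof}
Every condition has two extensions whose final trees have no common path. By
alternating such splittings with Lemma \ref{lem:fusion} and using compactness,
we get $2^{\aleph_0}$ many $c$ such that, for each $e$, the real $c$ is a path
of the final tree of a condition satisfying (a) or (b). Fix such a $c$ and let
$x=\theta(c)$. As $\theta$ is injective, it suffices to show that $x$ is low
for $\SI$-genericity.

First we show that $\omega_1^x=\lambda$. If not, some $<^x_i$ is a wellordering
of $\omega$ of type $\lambda$. Choose $e$ such that, for all $y$, we have
$\tau\in T^y_e$ if and only if $<^y_i$ is a linear ordering of $\omega$ in
which the predecessors of each $n\leq|\tau|$ are wellordered. Then $A_{k(e)}$
is the set of $y$ for which $<^y_i$ is a wellordering of $\omega$. In case (a),
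$x$ lies in a $\DI$ subset of $A_{k(e)}$ by Lemma \ref{lem:truth}(1). By
boundedness, $<^x_i$ then has type less than $\lambda$, a contradiction. In
case (b), $\chi(c\uh j(e,\tau))=0$ for some $\tau$. But for suitable
$\alpha_n<\lambda$, the real $x$ lies in the $\DI$ subset
$\bigcap_{n\leq|\tau|}Z_{i,n,\alpha_n}$ of $A_{j(e,\tau)}$. This contradicts
Lemma \ref{lem:truth}(3).

Now let $e$ be any index for which $[T^x_e]$ is nowhere dense. Case (a) is
impossible by Lemma \ref{lem:truth}(1), so there is $u$ as in (b). Since
$\omega_1^x=\lambda$, Lemma \ref{lem:truth}(3) gives $\chi(c\uh j(e,\tau))=1$
for all $\tau\in T^x_e$. So no string $\rho\cc u(|\rho|)$ is in $T^x_e$, and
$[T^x_e]\subseteq N_u$. By Lemma \ref{lem:gen} and its relativization, every
$\SI$-generic real is $\SI(x)$-generic.
\end{proof}

\noindent
It follows that the results of Section \ref{sec:join} have no analog for
category.

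\begin{corollary}\label{cor:nojoin}
There are a comeager $\SI$ set $A$ and $2^{\aleph_0}$ many reals $x$ such that
every $y\in A$ is $\QI(x)$-Kurtz random and satisfies
$x\oplus y\not\geq_h\KO$. In particular, $A$ contains no $\QI(x)$-singleton.
\end{corollary}

\begin{proof}
Let $A$ be the set of $\SI$-generic reals, and let $x$ be low for
$\SI$-genericity. Then $\omega_1^x=\lambda$ by Propositions \ref{prop:gen} and
\ref{prop:strict}. By Theorem \ref{thm:GM} relative to $x$, each $y\in A$ has
$\omega_1^{x\oplus y}=\lambda$ and avoids all meager $\DI(x)$ sets. So $y$
avoids all meager $\QI(x)$ sets. Closed null sets are meager.
\end{proof}

\section{Lowness for $\QI$-Kurtz randomness}\label{sec:low}

\noindent
We begin with tests that are given by trees.

\begin{definition}
A \emph{$\QI$-tree test} is a null set $[T]$, where $T\subseteq2^{<\omega}$ is
a $\QI$ tree. A real is \emph{$\QI$-tree-Kurtz random} if it avoids all such
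tests. A real $x$ is \emph{low for $\QI$-tree tests} if each $\QI(x)$-tree test
is included in a $\QI$-tree test.
\end{definition}

\noindent
This randomness notion lies between $\QI$-Kurtz randomness and $\DI$-Kurtz
randomness.

\begin{lemma}\label{lem:clopen}
A set is included in a $\QI$-tree test if and only if it is included in
$\bigcap_nC_n$ for some sequence $(C_n)\in\FC$ of clopen sets with
$\mu(C_n)\leq2^{-n}$.
\end{lemma}

\begin{proof}
Given a test $[T]$, search for the least $l$ such that $T_s$ has at most
$2^{l-n}$ strings of length $l$, and let these strings generate $C_{n,s}$. The
search terminates because $T_s\subseteq T$. Now apply Lemma \ref{lem:fc}(2).

Conversely, take an approximation of $(C_n)$, and replace $C_{n,s}$ by
$\emptyset$ whenever its measure exceeds $2^{-n}$. Let $T_s$ be the tree of all
$\tau$ such that $[\tau]$ meets $\bigcap_{n\leq|\tau|}C_{n,s}$. Each
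$[T_s]=\bigcap_nC_{n,s}$ is null. By Lemma \ref{lem:fc}(3), the union of these
countably many sets is a $\QI$-tree test.
\end{proof}

\noindent
To recover a trace from a test, we code functions into closed null sets, as
Greenberg and Miller do in \cite{GMi}; see also Bartoszy\'nski and Shelah
\cite{BS}. Here the counting is done by Lemma \ref{lem:bessel}.

Identify the coordinates of Cantor space with the nonempty strings in
$\omega^{<\omega}$. For $p\in\omega^{\leq\omega}$, let $B_p$ be the set of
reals that vanish at all nonempty finite initial segments of $p$. For finite
$p$ we have $\mu(B_p)=2^{-|p|}$, and for $f\in\omega^\omega$ the set
$B_f=\bigcap_nB_{f\uh n}$ is closed and null. Let
$b(m)=(m+1)2^{(m+1)(3m+5)}$.

\begin{lemma}\label{lem:heavy}
Let $(G_k)$ be open sets with $\mu(G_k)\leq2^{-k-1}$. There are sets $S_m$ with
$|S_m|\leq b(m)$ such that, whenever $B_f\subseteq\bigcap_kG_k$, for every $k$
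there is $m\geq k$ with $f(m)\in S_m$. If $(G_k)$ is uniformly $\DI$, then $S$
is hyperarithmetic. If the $G_k$ are clopen, then $S$ and a bound $g(k)$ on $m$
can be computed uniformly from $(G_k)$.
\end{lemma}

\begin{proof}
Call $p$ \emph{$k$-heavy} if $\mu(G_k\mid B_p)>1-2^{-|p|-1}$. Let $M_k$ be the
set of $k$-heavy strings with no $k$-heavy proper initial segment. Since
$\mu(G_k\mid B_p)\leq2^{|p|-k-1}$, each $k$-heavy string has length greater
than $k$. If $B_f\subseteq G_k$, then $B_{f\uh n}\subseteq G_k$ for some $n$ by
compactness, and so $f$ extends a member of $M_k$.

We count the members of $M_k$ of length $n$. Suppose that $r\geq1$ of them,
$p_1,\ldots,p_r$, extend a string $q$ of length $l<n$ and take distinct values
at $l$. For the measure $\mu(\,\cdot\mid B_q)$, the events $B_{p_i}$ are
independent and have probability $2^{l-n}\geq2^{-n}$. As $q$ is not $k$-heavy,
$$\mu(G_k\mid B_{p_i})-\mu(G_k\mid B_q)>2^{-l-1}-2^{-n-1}\geq2^{-n-1}.$$
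Lemma \ref{lem:bessel} gives $r\leq2^{3n+2}$. Hence $M_k$ has at most
$2^{n(3n+2)}$ members of length $n$. So the sets
$$S_m=\{p(m)\mid|p|=m+1\text{ and }p\in M_k\text{ for some }k\leq m\}$$
are as required. They are uniformly $\DI$ if the $G_k$ are.

If $p\in M_k$, then passing to $p$ from its immediate predecessor increases the
conditional measure of $G_k$. So $G_k$ depends on the coordinate $p$. For
clopen $G_k$, it follows that $M_k$ is finite and can be computed from $G_k$.
Let $g(k)$ be the greatest length of a member of $M_k$, or $0$ if there is
none.
\end{proof}

\begin{theorem}\label{thm:tree}
The following properties of a real $x$ are equivalent:
\begin{enumerate}
\item $x$ is low for $\QI$-tree tests;
\item $x$ is low for $\QI$-tree-Kurtz randomness;
\item $x$ is $\FC$-interval-traceable;
\item $x$ is low for $\SI$-genericity.
\end{enumerate}
They hold of $2^{\aleph_0}$ many reals, and are strictly stronger than lowness
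for $\DI$-Kurtz randomness.
\end{theorem}

\begin{proof}
Clearly (1) implies (2).

(2)$\implies$(3). Let $f\in\FC^x$. By Lemma \ref{lem:clopen} relative to $x$,
the set $B_f$ is included in a $\QI(x)$-tree test. So it is covered by the
countably many $\QI$-tree tests. By the Baire category theorem, there are
$\sigma$ and a sequence $(C_n)$ as in Lemma \ref{lem:clopen} with
$\emptyset\neq B_f\cap[\sigma]\subseteq\bigcap_nC_n$. As in that lemma, we may
assume that the measure bounds hold at every stage. Let $G_k$ be the set of
reals that fall into $C_{k+|\sigma|+1}$ when their first $|\sigma|$ bits are
overwritten by $\sigma$. Then $\mu(G_k)\leq2^{-k-1}$. Overwriting maps $B_f$
into $B_f\cap[\sigma]$, so $B_f\subseteq G_k$. Lemmas \ref{lem:heavy} and
\ref{lem:fc}(2) now give $S,g\in\FC$ as required in Lemma \ref{lem:block}(1).

(3)$\implies$(1). A $\QI(x)$-tree test is included in $\bigcap_mf(m)$, where
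$f\in\FC^x$ and $f(m)$ is a clopen set of measure at most $2^{-m}$. Take $g,h$
as in \eqref{eq:trace}. We may assume that $h(m)$ too is a clopen set of
measure at most $2^{-m}$. Then $C_n=\bigcup\{h(m)\mid n<m\leq g(n+1)\}$
includes the test and has measure at most $2^{-n}$. Apply
Lemma \ref{lem:clopen}.

The equivalence of (3) and (4) is Proposition \ref{prop:gen}. The last sentence
follows from Theorem \ref{thm:exist}, Proposition \ref{prop:strict} and
Theorem \ref{thm:KNSY}.
\end{proof}

\noindent
When all closed null $\QI$ sets are admitted as tests, lowness becomes trivial.
This answers the question in \cite[Section 5]{KNSY}.

\begin{theorem}\label{thm:main}
The following properties of a real $x$ are equivalent:
\begin{enumerate}
\item $x$ is hyperarithmetic;
\item each closed null $\QI(x)$ set is included in a closed null $\QI$ set;
\item $x$ is low for $\QI$-Kurtz randomness;
\item every $\QI$-random real is $\QI(x)$-Kurtz random;
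\item no $\QI$-random real is a $\QI(x)$-singleton.
\end{enumerate}
\end{theorem}

\begin{proof}
If $x$ is hyperarithmetic, then $\QI(x)=\QI$, which gives (2). The implications
(2)$\implies$(3)$\implies$(4)$\implies$(5) follow from the definitions.
Finally, (5) implies (1) by Corollary \ref{cor:singleton}.
\end{proof}

\noindent
So $\Low(\mathcal C,\KR(\QI))$ consists of the hyperarithmetic reals whenever
$\RA(\QI)\subseteq\mathcal C\subseteq\KR(\QI)$. For comparison, we record the
pairs whose second member is $\KR(\DI)$. These follow known lines. Part (1)
below is the higher form of a theorem of Greenberg and Miller \cite{GMi}; see
Kihara \cite{Ki} for related work. Part (2) uses the argument of
\cite[Proposition 5.7]{KNSY}.

\begin{proposition}
\leavevmode
\begin{enumerate}
\item If $\RA(\QI)\subseteq\mathcal C\subseteq\RA(\DI)$, then
$\Low(\mathcal C,\KR(\DI))$ consists of the $\DI$-semi-traceable reals.
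\item If $\KR(\QI)\subseteq\mathcal C\subseteq\KR(\DI)$, then
$\Low(\mathcal C,\KR(\DI))$ consists of the reals that are $\DI$-dominated and
$\DI$-semi-traceable.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts, each $x\in\Low(\mathcal C,\KR(\DI))$ has $\omega_1^x=\lambda$.
Otherwise some $\QI$-random real would be hyperarithmetic in $x$, by
Theorem \ref{thm:basic}.

(1). Let $x$ be $\DI$-semi-traceable, and let $A$ be a closed null $\DI(x)$
set. By uniformization there is $f\leq_h x$ such that $f(m)\supseteq A$ is
clopen of measure at most $2^{-m}$. Take a $\DI$ function $h$ that agrees with
$f$ infinitely often. We may assume that its values are clopen sets obeying the
same bounds. Then $A$ is included in the null $\DI$ set $\limsup_mh(m)$.

Conversely, let $x\in\Low(\mathcal C,\KR(\DI))$ and $f\leq_h x$. If $B_f$
contained a $\DI$-random real, then by Theorem \ref{thm:basic}(1) relative to
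$x$ it would contain such a real $y$ with $\omega_1^y=\lambda$. This $y$ would
be $\QI$-random, which is impossible. So by uniformization there is a partial
$\QI$ function that assigns to each $y\in B_f$ an index of a null $\DI$ set
containing $y$. Its values on $B_f$ form a $\SI(x)$ subset of the $\QI$ set of
all such indices. As $\omega_1^x=\lambda$, boundedness shows that they are all
enumerated by some stage below $\lambda$. Thus $B_f$ is included in a single
null $\DI$ set. By Lemmas \ref{lem:heavy} and \ref{lem:block}(2), $x$ is
$\DI$-semi-traceable.

(2). Let $x\in\Low(\mathcal C,\KR(\DI))$. If a closed null $\DI(x)$ set
contained a $\DI$-Kurtz random real, it would contain such a real $y$ with
$\omega_1^y=\lambda$. By Theorem \ref{thm:KNSY}, $y$ would be in $\mathcal C$,
a contradiction. So $\Low(\mathcal C,\KR(\DI))=\Low(\KR(\DI))$, and
Theorem \ref{thm:KNSY} describes this class.
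\end{proof}

\noindent
It remains open exactly which uncountable $\SI$ sets contain a
$\QI(x)$-singleton for every nonhyperarithmetic $x$. By
Corollaries \ref{cor:singleton} and \ref{cor:nojoin}, having positive measure
is sufficient, while being comeager is not.

\end{document}
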